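\documentclass[a4paper,12pt]{amsart}

\usepackage{thmtools,thm-restate}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\dnp}{d_\mathrm{NP}}
\newcommand{\db}{d_\mathrm{B}}
\newcommand{\dht}{d_\mathrm{HT}}
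\newcommand{\dhi}{d_\mathrm{HI}}
\newcommand{\dcup}{d_\cup}

\title[Inapproximability of the persistent homotopy type distance]{The Inapproximability of the Persistent Homotopy Type Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether an algorithm can estimate the persistent homotopy type distance $\dht$ of Frosini, Landi and M\'emoli up to a constant factor. For piecewise linear functions with $(k-1)$-connected sublevel sets, $k\ge2$, we find a sharp threshold. In dimension at most $2k-1$, the distance can be approximated within any factor greater than $3$. In dimension $2k$, telling $\dht\le1$ from $\dht=N$ for functions with values in $[0,N]$ is at least as hard as Hilbert's tenth problem over $\Q$, for every $N\ge 2$. Given the recent negative solution of that problem, every computable lower bound for $\dht$ is therefore off by an unbounded factor, already on simply connected $4$-complexes. The same holds for the homotopy interleaving distance, and for the natural pseudo-distance between functions on the $10$-sphere with simply connected sublevel sets.
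\end{abstract}

\maketitle

\section{Introduction}

The role of persistent homology in topological data analysis rests on two facts. Persistence diagrams are stable \cite{CEH}, and they can be computed and compared by algorithms. The first fact has been lifted from homology to homotopy types. For continuous functions $\p:X\to\R$ and $\psi:Y\to\R$ on compact polyhedra, Frosini, Landi and M\'emoli \cite{FLM} proved that, in each degree $j$,
\begin{equation}\label{eq:chain}
\db\big(D_j(\p),D_j(\psi)\big)\le \dht\big((X,\p),(Y,\psi)\big)\le\dnp\big((X,\p),(Y,\psi)\big).
\end{equation}
Here $\db$ is the bottleneck distance between persistence diagrams, and $\dht$ is their \emph{persistent homotopy type distance}. The \emph{natural pseudo-distance} $\dnp$ \cite{DF} is the infimum of $\|\p-\psi\circ h\|_\infty$ over all homeomorphisms $h:X\to Y$.

The bottleneck distance can vanish when $\dht$ is large. Much work has therefore gone into finer stable invariants, built from cup products, Steenrod operations, $A_\infty$-structures or homotopy groups \cite{GL,CMSZ,MZ}. In particular, Ginot and Leray \cite{GL} propose their multiplicative distances as more tractable approximations of the homotopical ones. The question behind this program is whether \emph{any} computable quantity determines $\dht$ up to a constant factor.

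With arbitrary fundamental groups the answer is negative for a familiar reason: $\dht$ is finite exactly when $X$ and $Y$ are homotopy equivalent, and this is undecidable. The question is therefore about simply connected spaces, for which homotopy groups are computable \cite{Brown} and homotopy equivalence is decidable \cite{NW}. For $k\ge2$, let $\mathbf P(k,d)$ be the class of pairs $(X,\p)$ where $X$ is a finite simplicial complex of dimension at most $d$, the function $\p$ is linear on simplices and rational on vertices, and every non-empty sublevel set of $\p$ is $(k-1)$-connected. Our main result is the following.

\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $k\ge2$. There is an algorithm which, given an integer $N\ge2$ and a polynomial $F$ with integer coefficients, constructs $(X,\p)$ and $(Y,\psi)$ in $\mathbf P(k,2k)$, with $X$ homotopy equivalent to $Y$ and with $\p,\psi$ taking values in $[0,N]$, such that:
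\begin{itemize}
\item[(a)] if $F$ has a rational zero, then $\dht((X,\p),(Y,\psi))\le1$;
\item[(b)] if $F$ has no rational zero, then $\dht((X,\p),(Y,\psi))=N$.
\end{itemize}
\end{restatable}

Note that $N$ is the largest finite value that $\dht$ can take on such functions.

Hilbert's tenth problem over $\Q$ was recently answered in the negative \cite[Theorem~1.1]{OAI}; see also \cite{Sun}. The statement is:
\begin{itemize}
\item[(H)] \emph{No algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero.}
\end{itemize}
These sources are preprints, so we point out that (H) is used only in the next corollary and in its analogues for other distances.

\begin{restatable}{cor}{cormain}\label{cor:main}
Granting {\rm(H)}, no algorithm approximates $\dht$ on $\mathbf P(k,2k)$ within any constant factor. Moreover, let $\delta$ be any function of two members of $\mathbf P(k,2k)$ that is computable to arbitrary precision and satisfies $\delta\le\dht$. Then for every $N\ge2$ there are two members with $\delta\le2$ and $\dht=N$.
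\end{restatable}

Using only the classical solution of Hilbert's tenth problem over $\Z$, we also show that $\dht$ is uncomputable on $\mathbf P(k,2k)$ and cannot be approximated within any factor less than $3$ (Proposition~\ref{prop:three}).

Our second result shows that the dimension in Theorem~\ref{thm:main} is optimal for every $k$.

\begin{restatable}{thm}{thmapprox}\label{thm:approx}
Let $k\ge2$ and let $\lambda>3$ be rational. There is an algorithm which, given $(X,\p)$ and $(Y,\psi)$ in $\mathbf P(k,2k-1)$, returns $\delta\in\Q\cup\{\infty\}$ such that
$$\delta\le\dht\big((X,\p),(Y,\psi)\big)\le\lambda\delta .$$
\end{restatable}

\subsection*{Other distances}
The construction behind Theorem~\ref{thm:main} applies unchanged to the homotopy interleaving distance $\dhi$ of Blumberg and Lesnick \cite{BL}, to its variants in \cite{LS}, and to the interleaving distance between persistent rational cohomology rings \cite{GL}. After thickening the complexes, it also applies to every distance lying between $\dht$ and $\dnp$, even when the domain is a fixed sphere.

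\begin{restatable}{thm}{thmsphere}\label{thm:sphere}
There is an algorithm which, given $N\ge2$ and a polynomial $F$ with integer coefficients, constructs piecewise linear functions $\p,\psi:S^{10}\to\R$, all of whose non-empty sublevel sets are simply connected, such that their distance satisfies $\dnp\le3$ if $F$ has a rational zero, and $\dht\ge N$ otherwise.
\end{restatable}

\subsection*{Relation with earlier work}
\v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{Ext} proved that extendability of maps from $2k$-complexes to $(k-1)$-connected spaces is undecidable. We borrow from them the encoding of quadratic equations by Whitehead products. Bjerkevik, Botnan and Kerber \cite{BBK} proved that the interleaving distance between two-parameter modules over a finite field is NP-hard to approximate within a factor less than $3$.

A direct encoding of equations gives a gap of $3$ in our setting too. The difficulty is to make the obstruction survive arbitrarily large shifts. For this we form words in matrices attached to the points of a variety, and show that a point of the variety can be recovered from any non-constant \emph{limit} of such words. The matrices are suggested by Nagao's free product decomposition of $\GL_2$ over a polynomial ring \cite{Nagao}.

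Theorem~\ref{thm:approx} uses the weak interleavings of Chazal et al.\ \cite{CCGGO} and the even--odd rectification idea of Lanari and Scoccola \cite{LS}. Its main new step is an algorithm that decides weak interleaving in the stable homotopy category. Stable homotopy equivalence itself was known to be decidable \cite{Sim}.

\subsection*{Organization of the paper}
Section~\ref{sec:setting} recalls the distances and relates functions to filtrations. Section~\ref{sec:flags} contains the algebraic construction, which Section~\ref{sec:main} turns into a proof of Theorem~\ref{thm:main}. Section~\ref{sec:sphere} treats the natural pseudo-distance. Section~\ref{sec:approx}, which depends only on Section~\ref{sec:setting}, proves Theorem~\ref{thm:approx}. We close with a short discussion.

\section{Mathematical setting}\label{sec:setting}

We consider pairs $(X,\p)$ where $X$ is a topological space and $\p:X\to\R$ is a bounded function, not necessarily continuous. Maps between spaces are always continuous. We write $X^a:=\p^{-1}((-\infty,a])$.

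\begin{defn}[\cite{FLM}]
Let $\alpha\ge0$. An \emph{$\alpha$-map} from $(X,\p)$ to $(Y,\psi)$ is a map $f:X\to Y$ with $\psi\circ f\le\p+\alpha$. The two pairs are \emph{$\alpha$-homotopy equivalent} if there are $\alpha$-maps $f:X\to Y$ and $g:Y\to X$ such that $g\circ f$ and $f\circ g$ are homotopic to the identities through $2\alpha$-maps. The distance $\dht$ is the infimum of such $\alpha$.
\end{defn}

It is proved in \cite{FLM} that $\dht$ is an extended pseudo-metric, and that $\dht((X,\p),(X,\psi))\le\|\p-\psi\|_\infty$. These proofs do not use the continuity of the functions. If $\p$ and $\psi$ take values in a common interval of length $L$, then every map is an $L$-map. Hence $\dht\le L$ if $X$ and $Y$ are homotopy equivalent, and $\dht=\infty$ otherwise.

We denote by $\dcup$ the interleaving distance between the diagrams of graded rings $a\mapsto H^*(X^a;\Q)$ and $a\mapsto H^*(Y^a;\Q)$. Restricting $\alpha$-homotopy equivalences to sublevel sets shows that $\dcup\le\dht$.

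A \emph{filtered complex} is a pair $(X,\tau)$ where $X$ is a finite CW complex and the sublevel sets of $\tau$ are subcomplexes.

\begin{lem}\label{lem:whitehead}
A $0$-map between filtered complexes that restricts to a homotopy equivalence $X^a\to Y^a$ for every $a$ is a $0$-homotopy equivalence.
\end{lem}

\begin{proof}
Finite sequences of CW inclusions are cofibrant and fibrant in the projective model structure on sequences of spaces, and their products with $[0,1]$ are cylinder objects. The claim is thus Whitehead's theorem in that model category \cite[Proposition~1.2.8]{Hovey}.
\end{proof}

Suppose that $\p$ is linear on the simplices of a finite simplicial complex $X$. Let $\p^\sharp(x)$ be the maximum of $\p$ on the smallest simplex containing $x$, so that $(X,\p^\sharp)$ is a filtered complex. Every filtered simplicial complex $(X,\tau)$ arises in this way: the function $\p$ that is linear on the barycentric subdivision and agrees with $\tau$ at the barycenters has $\p^\sharp=\tau$. We call this $\p$ the function \emph{associated} with $\tau$.

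\begin{lem}\label{lem:pl}
We have $\dht((X,\p),(X,\p^\sharp))=0$, and each inclusion $\{\p^\sharp\le a\}\subseteq\{\p\le a\}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Fix $\eta>0$. For a point $x$ with barycentric coordinates $(x_v)$, let $\rho(x)$ have coordinates proportional to $x_v\cdot\max\{0,\p(x)+\eta-\p(v)\}$. These numbers are not all zero, so $\rho$ is continuous. We have $\p^\sharp\circ\rho\le\p+\eta$ and $\p\le\p^\sharp$. Along the segment from $x$ to $\rho(x)$ we have $\p\le\p(x)+\eta$ and $\p^\sharp\le\p^\sharp(x)$. Hence $\rho$ and $\id_X$ form a pair of $\eta$-homotopy equivalences. For the second claim, push each point of $\{\p\le a\}$ linearly onto the face of its simplex spanned by the vertices with $\p(v)\le a$.
\end{proof}

\section{From Diophantine equations to flags of tensors}\label{sec:flags}

Let $U$ and $U'$ be free abelian groups of finite rank. The \emph{rank} of an element of $U\otimes U'$ is its rank as a matrix over $\Q$. For an integer $r$, let $\ev(r)$ and $\od(r)$ be the largest even and the largest odd integer not exceeding $r$.

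\begin{defn}\label{def:flag}
A \emph{flag of length $N$} is a chain $A_0\subseteq\dots\subseteq A_N=U\otimes U'$ of direct summands of $U\otimes U'$. We set $A_{-1}=0$. Two flags $A,B$ of length $N$ are \emph{interlaced} if there are a flag $P$ of length $N$ and an automorphism $\gamma=g\otimes g'$, with $g\in\GL(U)$ and $g'\in\GL(U')$, such that
$$A_r=P_{\ev(r)}\quad\text{and}\quad B_r=\gamma P_{\od(r)}\qquad\text{for }0\le r<N.$$
\end{defn}

This section is devoted to the following statement.

\begin{prop}\label{prop:flags}
From $F$ and $N\ge2$ one can compute $U,U'$ and two flags $A,B$ of length $N$ such that:
\begin{enumerate}
\item $A_0$ contains an element of rank one;
\item if $F$ has a rational zero, then $A$ and $B$ are interlaced;
\item if $F$ has no rational zero, then $B_{N-1}$ contains no element of rank one.
\end{enumerate}
\end{prop}

\subsection{Letters and words}
We first pass to a projective variety by a classical device (cf.\ \cite[Ch.~7]{Mat}). Let $F^h(x_0,\dots,x_m)$ be the homogenization of $F(x_1,\dots,x_m)$, and consider the system
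$$F^h=0,\qquad x_1^2+\dots+x_m^2+s_1^2+s_2^2+s_3^2+s_4^2=q^2,\qquad p^2-2q^2=x_0^2 .$$
A rational solution with $x_0=0$ has $p=q=0$, and hence vanishes entirely. Conversely, an integer zero of $F^h$ with $x_0\ne0$ extends to a solution, by taking a large solution of Pell's equation and using the four-square theorem. So the system defines a closed set $V\subseteq\PP^{n-1}(\CC)$, with $n=m+7$, that has a rational point if and only if $F$ has a rational zero.

Let $R=\Z[\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n]$, and let $R_j$ be its homogeneous part of degree $j$. A subscript $\Q$ or $\CC$ denotes extension of scalars. For $v,y\in\CC^n$, put
$$a_v=\sum v_i\xi_i,\quad b_v=\sum v_i\eta_i,\quad c_y=\sum y_i\zeta_i,\quad
M_v=\begin{pmatrix}a_v\\ b_v\end{pmatrix}\begin{pmatrix}-b_v& a_v\end{pmatrix}.$$

\begin{defn}
A \emph{letter} is a $2\times2$ matrix over $R_\CC[t]$ of the form
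$$u=I+t\,c_y^2M_v,\qquad\text{where }[v]\in V\text{ and }\textstyle\sum v_iy_i=1.$$
A \emph{word of length $r\ge0$} is a product $u_1^{\pm1}\cdots u_r^{\pm1}$ of letters and their inverses. Its \emph{weight} is the sum of the exponents.
\end{defn}

Since $M_v^2=0$, a letter has determinant $1$ and inverse $I-t\,c_y^2M_v$. So all words of length at most $N$ lie in $E_\CC$, where
$$E:=\Z\cdot I\ \oplus\ \bigoplus_{j=1}^N t^j\,\mathrm{Mat}_2(R_{4j}).$$
This is a free abelian group of finite rank, and a ring under multiplication modulo $t^{N+1}$. For $0\le r<N$, let $\mathcal A_r\subseteq E_\CC$ be the Zariski closure of the set of scalar multiples of words of length at most $r$ and weight $0$. Define $\mathcal B_r$ in the same way with weight $1$, setting $\mathcal B_0=\{0\}$.

\subsection{Limits of words}
Letters can escape to infinity while their product converges, so these closures contain more than multiples of words. The next lemma controls all the additional points. For $0\ne z\in E_\CC$, let $z^\tp$ be the coefficient of the highest power of $t$ occurring in $z$.

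\begin{lem}\label{lem:limit}
Let $z\ne0$ lie in the Zariski closure of the set of scalar multiples of words of length $r\le N$. Then
\begin{equation}\label{eq:good}
z\in\CC\cdot I,\qquad\text{or}\qquad \begin{pmatrix}-b_v& a_v\end{pmatrix}z^\tp=0\ \text{ for some }[v]\in V .
\end{equation}
\end{lem}

\begin{proof}
In this proof products are taken in $\mathrm{Mat}_2(R_\CC[t])$, without truncation. Let $z^*$ be the adjugate matrix of $z$, which depends linearly on $z$. For $[z],[z']\in\PP(E_\CC)$, write $[z]\to[z']$ if
$$z^*z'=T_0+tT_1\qquad\text{and}\qquad\begin{pmatrix}-b_v& a_v\end{pmatrix}T_1=0$$
for some $T_0,T_1\in\mathrm{Mat}_2(R_\CC)$ and some $[v]\in V$. These conditions are polynomial equations in $(z,z',v)$, homogeneous in each of the three. Projection along a projective variety preserves closed sets. Hence the relation $\to$ is Zariski closed, and so is the set of points that can be reached from $[I]$ in $r$ steps.

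For a word $w$ and a letter $u$ we have $w^*\cdot wu^{\pm1}=u^{\pm1}$, so this closed set contains all words of length $r$. It therefore contains the given $[z]$. It remains to check that property \eqref{eq:good} passes from $z$ to $z'$ whenever $[z]\to[z']$.

We may assume that $z'$ has positive degree in $t$, since otherwise $z'\in\CC\cdot I$. If $z\in\CC\cdot I$, then $z'$ is a multiple of $T_0+tT_1$. So $z'^{\,\tp}$ is a multiple of $T_1$, and we are done.

If $z$ has positive degree too, then the two degrees add up to at least $2$, and so $(z^\tp)^*z'^{\,\tp}=0$. Take $[v]\in V$ as in \eqref{eq:good} for $z$. Over the fraction field of $R_\CC$ we can write
$$z^\tp=\begin{pmatrix}a_v\\ b_v\end{pmatrix}\begin{pmatrix}p& q\end{pmatrix},\qquad
(z^\tp)^*=\begin{pmatrix}-q\\ p\end{pmatrix}\begin{pmatrix}-b_v& a_v\end{pmatrix},\qquad (p,q)\neq(0,0).$$
It follows that $z'$ satisfies \eqref{eq:good} with the same $v$.
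\end{proof}

\begin{lem}\label{lem:rational}
If $\mathcal B_{N-1}$ contains a non-zero point of $E_\Q$, then $V$ has a rational point.
\end{lem}

\begin{proof}
Let $D=\sum_i\partial^2/\partial\xi_i\partial\zeta_i$. For $z=z_0I+tz_1+\cdots\in E_\CC$, let $\chi(z)\in\CC$ be the result of applying $\frac14D^2$ to the $(1,2)$ entry of $z_1$. For a letter, this entry is $a_v^2c_y^2$, and so $\chi=(\sum v_iy_i)^2=1$. Coefficients of $t$ add when words are multiplied, so the value of $\chi$ on a word is its weight. Hence the linear equation $\chi(z)=z_0$ holds on $\mathcal B_{N-1}$. In particular, $\mathcal B_{N-1}$ contains no non-zero multiple of $I$.

Now let $0\ne z\in\mathcal B_{N-1}\cap E_\Q$, and let $p,q\in R_\Q$ be the entries of a non-zero column of $z^\tp$. By Lemma~\ref{lem:limit}, the equation $b_vp=a_vq$ has a solution with $[v]\in V$. This is a linear system in $v$ with rational coefficients. Any two solutions $v,v'$ satisfy $a_vb_{v'}=a_{v'}b_v$, that is, $v_iv'_j=v'_iv_j$ for all $i,j$. So the solutions form a line defined over $\Q$, and $[v]$ is rational.
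\end{proof}

\subsection{The flags}

\begin{proof}[Proof of Proposition~\ref{prop:flags}]
Each of the cones $\mathcal A_r,\mathcal B_r$ is a finite union of closures of images of explicit affine varieties under polynomial maps, all defined over $\Q$. Their vanishing ideals are thus generated by forms with rational coefficients, which can be computed by elimination and radical computation \cite{BW}. Choose $e\ge2$ such that the ideal of $\mathcal B_{N-1}$ is generated in degrees at most $e$. Set $U=E$ and $U'=E^{\otimes(e-1)}$, and for $r<N$ set
$$A_r=E^{\otimes e}\cap\mathrm{span}_\CC\{z^{\otimes e}:z\in\mathcal A_r\},\qquad
B_r=E^{\otimes e}\cap\mathrm{span}_\CC\{z^{\otimes e}:z\in\mathcal B_r\}.$$
Forms of degree $e$ are the linear functionals on symmetric tensors. So $A_r$ consists of the integral symmetric tensors killed by all forms of degree $e$ vanishing on $\mathcal A_r$, and likewise for $B_r$. In particular, these groups are computable direct summands.

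(1) The group $A_0$ contains $I^{\otimes e}$.

(2) Represent a rational point of $V$ by a primitive vector $v\in\Z^n$, and choose $y\in\Z^n$ with $\sum v_iy_i=1$. The corresponding letter is a unit of the ring $E$. Left multiplication by it is an element $g\in\GL(E)$ with
$$g\mathcal A_r\subseteq\mathcal B_{r+1}\quad\text{and}\quad g^{-1}\mathcal B_r\subseteq\mathcal A_{r+1}\qquad\text{for }r+1<N.$$
Let $\gamma=g^{\otimes e}$. For $r<N$, put $P_r=A_r$ if $r$ is even and $P_r=\gamma^{-1}B_r$ if $r$ is odd. The inclusions above show that this defines a flag. The length and the weight of a word have the same parity, so $A_r=A_{\ev(r)}$ and $B_r=B_{\od(r)}$. Thus $A$ and $B$ are interlaced.

(3) Suppose that $B_{N-1}$ contains $z\otimes z'\ne0$, with $z\in E_\Q$ and $z'\in U'_\Q$. This tensor is symmetric, so it has $z$ as a factor in each of the $e$ positions, and it is a multiple of $z^{\otimes e}$. Hence $z$ is a zero of all forms of degree $e$ in the ideal of $\mathcal B_{N-1}$. Multiplying by powers of a coordinate that does not vanish at $z$, we get the same for forms of lower degree. So $z\in\mathcal B_{N-1}$, and $F$ has a rational zero by Lemma~\ref{lem:rational}.
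\end{proof}

\section{Inapproximability of $\dht$}\label{sec:main}

\subsection{From flags to filtered complexes}
Fix $k\ge2$ and let $H=U\oplus U'$. Let $S$ be a wedge of $k$-spheres with $\pi_k(S)=H_k(S)=H$. The Whitehead product defines a homomorphism
$$\omega:U\otimes U'\to\pi_{2k-1}(S),\qquad x\otimes y\mapsto[x,y].$$
Given a flag $A$, choose a basis of $U\otimes U'$ \emph{adapted} to it, that is, containing a basis of each $A_r$. For every basis element $q$, attach a $2k$-cell to $S$ along $\omega(q)$. Give this open cell the value $\min\{r:q\in A_r\}$, and give $S$ the value $0$. We obtain a filtered complex $K(A)$.

For $r=0,\dots,N$, the sublevel set $K(A)^r$ is $(k-1)$-connected. Its reduced homology is $H$ in degree $k$, is $A_r$ in degree $2k$, and vanishes otherwise. Consider the map $\Delta:H_{2k}\to H_k\otimes H_k$ dual to the cup product. Its value on a cell is additive in the attaching map, and $[x,y]$ is induced by the attaching map of the top cell of $S^k\times S^k$. Hence, up to a global sign, $\Delta$ is the restriction to $A_r$ of
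\begin{equation}\label{eq:diag}
\Delta:U\otimes U'\to H\otimes H,\qquad \Delta(x\otimes y)=x\otimes y+(-1)^k\,y\otimes x .
\end{equation}
This map is injective, and $\operatorname{rank}\Delta(q)=2\operatorname{rank}q$.

\begin{lem}\label{lem:basis}
Let $\gamma=g\otimes g'$, with $g\in\GL(U)$ and $g'\in\GL(U')$. Then $K(A)$ and $K(\gamma A)$ are $0$-homotopy equivalent, for any choice of adapted bases.
\end{lem}

\begin{proof}
Take a map $S\to S$ inducing $g\oplus g'$. For $q\in A_r$ it sends $\omega(q)$ to $\omega(\gamma q)$, which vanishes in $K(\gamma A)^r$. So it extends to a $0$-map $f:K(A)\to K(\gamma A)$. By naturality of $\Delta$, on $H_{2k}$ we have $\Delta f_*=(g\oplus g')^{\otimes2}\Delta=\Delta\gamma$, whence $f_*=\gamma$. Thus $f$ is a homology isomorphism, and so a homotopy equivalence, on each sublevel set. Now apply Lemma~\ref{lem:whitehead}.
\end{proof}

Every basis is adapted to the constant flag. So the lemma also shows that the homotopy type of the underlying space of $K(A)$ does not depend on $A$.

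\begin{lem}\label{lem:close}
Let $A$ and $B$ be interlaced by means of $P$ and $\gamma$, and let $W$ be the underlying space of $K(P)$. Then $K(A)$ and $K(B)$ are $0$-homotopy equivalent to filtered complexes $(W,\tau_0)$ and $(W,\tau_1)$ with $\|\tau_0-\tau_1\|_\infty\le1$. For integers $r<N$, the sublevel sets of $\tau_0$ and $\tau_1$ at $r$ are $K(P)^{\ev(r)}$ and $K(P)^{\od(r)}$.
\end{lem}

\begin{proof}
A basis adapted to $P$ is adapted to $A$ and to $\gamma^{-1}B$ as well. Use it to build $K(A)=(W,\tau_0)$ and $K(\gamma^{-1}B)=(W,\tau_1)$. A cell with value $i$ in $K(P)$ gets the value $i$ or $i+1$ in each of them. The claim follows from Lemma~\ref{lem:basis}.
\end{proof}

\begin{lem}\label{lem:far}
Suppose that $A_0$ contains an element of rank one and that $B_{N-1}$ does not. Then, for $0\le\alpha<N$, the restriction $H^*(K(A)^{2\alpha};\Q)\to H^*(K(A)^0;\Q)$ does not factor through $H^*(K(B)^\alpha;\Q)$ in the category of graded rings.
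\end{lem}

\begin{proof}
The three rings have the same finite dimension in degree $k$, and the restriction is bijective there. So a factorization would give a ring homomorphism $H^*(K(B)^\alpha;\Q)\to H^*(K(A)^0;\Q)$ that is bijective in degree $k$. Its dual consists of $h\in\GL(H_\Q)$ and a linear map $\Phi:(A_0)_\Q\to(B_{N-1})_\Q$ with $\Delta\Phi=(h\otimes h)\Delta$. Since $h\otimes h$ preserves ranks, so does $\Phi$. Clearing denominators, we find an element of rank one in $B_{N-1}$, a contradiction.
\end{proof}

\subsection{The gap theorem}

We can now prove our main result.

\thmmain*

\begin{proof}
Compute the flags $A,B$ of Proposition~\ref{prop:flags}. The attaching maps of $K(A)$ and $K(B)$ are explicit sums of Whitehead products. As in \cite{Ext}, we can represent them by simplicial maps from subdivided spheres and replace each cell by a triangulated mapping cone. This yields filtered simplicial complexes of dimension $2k$ that are $0$-homotopy equivalent to $K(A)$ and $K(B)$. Let $(X,\p)$ and $(Y,\psi)$ be given by their associated functions. Then $X$ and $Y$ are homotopy equivalent, and the values lie in $[0,N]$. By Lemma~\ref{lem:pl}, both pairs belong to $\mathbf P(k,2k)$, and the distances $\dht$ and $\dcup$ between them are those between $K(A)$ and $K(B)$.

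If $F$ has a rational zero, the flags are interlaced, and Lemma~\ref{lem:close} gives $\dht\le1$. If it has none, Lemma~\ref{lem:far} excludes an $\alpha$-interleaving of cohomology rings for every $\alpha<N$. Therefore $N\le\dcup\le\dht\le N$.
\end{proof}

\cormain*

\begin{proof}
An approximation within a fixed factor would separate cases (a) and (b) for $N$ large, against (H). If the second claim failed for some $N$, we would have $\delta\le1$ in case (a) and $\delta>2$ in case (b). Computing $\delta$ within $1/3$ would again separate them.
\end{proof}

\subsection{Comments on Theorem~\ref{thm:main}}
We consider two natural questions: how much the theorem depends on the definition of $\dht$, and what can be concluded without (H).

As for the first, let $d$ be any distance between sublevel set filtrations with three properties: it satisfies $d\ge\dcup$, it vanishes on levelwise weakly equivalent filtrations, and it is bounded by $\|\cdot\|_\infty$ for functions on the same space. Then $d\le1$ in case (a), by Lemmas~\ref{lem:pl} and~\ref{lem:close}, and $d\ge N$ in case (b). This covers $\dcup$ itself, the distance $\dhi$ of \cite{BL}, and the two other homotopy invariant interleaving distances compared in \cite{LS}.

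As for the second, we have the following.

\begin{prop}\label{prop:three}
No algorithm distinguishes $\dht\le1$ from $\dht\ge3$ on $\mathbf P(k,2k)$.
\end{prop}

\begin{proof}
It is undecidable whether a system of quadratic equations in $x_1,\dots,x_n$ has an integer solution \cite{Mat}. Let $U$ and $U'$ be two copies of the lattice with basis $e_0,\dots,e_n,e_\infty$, and view $U\otimes U'$ as a space of matrices. Write the system as $\beta_j(x\otimes x)=0$, where $x=(1,x_1,\dots,x_n,0)$ and the $\beta_j$ are linear. Let $T$ be the group of symmetric matrices with vanishing $\infty$-row that are killed by all $\beta_j$. Let $Z=\{M:M_{0\infty}=0\}$, and let $C=\Z(e_0\otimes e_0)$. Consider the flags
$$A=(C,C,Z,Z,Z,U\otimes U'),\qquad B=(0,T,T,Z,Z,U\otimes U').$$

Given an integer solution $x$, let $g$ send $e_0$ to $x$ and fix the other basis vectors. Then $\gamma=g\otimes g$ preserves $Z$ and sends $C$ into $T$. So $A$ and $B$ are interlaced by means of $P=(C,\gamma^{-1}T,Z,Z,Z,U\otimes U')$, and $\dht(K(A),K(B))\le1$.

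Conversely, suppose that $\dht(K(A),K(B))<3$. Then some homotopy equivalence sends $K(A)^r$ into $K(B)^{r+2}$ for all integers $r$. It induces automorphisms $h$ of $H$ and $\Phi$ of $U\otimes U'$ with
$$\Delta\Phi=(h\otimes h)\Delta,\qquad\Phi C\subseteq T,\qquad\Phi Z\subseteq Z.$$
The last inclusion gives $(\Phi M)_{0\infty}=\pm M_{0\infty}$ for all $M$.

The tensors of rank two in the image of \eqref{eq:diag} are supported on the planes $\Q x\oplus\Q y$, with $0\ne x\in U$ and $0\ne y\in U'$. So $h$ permutes these planes. The lines in which two distinct such planes meet are exactly the lines in $U_\Q$ or in $U'_\Q$. Hence $h$ preserves or exchanges $U$ and $U'$. Let $g$ and $g'$ be its restrictions to them.

If $h$ exchanges them, then $\Phi(x\otimes y)=\pm g'y\otimes gx$. Taking $M=e_0\otimes e_\infty$ gives $(ge_0)_\infty=\pm1$, which contradicts $g'e_0\otimes ge_0\in T$. So $\Phi=g\otimes g'$, and the same $M$ shows that $x=ge_0$ has $x_0=\pm1$. The matrix $x\otimes g'e_0\in T$ is symmetric, hence a non-zero multiple of $x\otimes x$. Thus $\pm x$ is an integer solution. We pass to $\mathbf P(k,2k)$ as in the proof of Theorem~\ref{thm:main}.
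\end{proof}

\section{The natural pseudo-distance on a sphere}\label{sec:sphere}

To bound $\dnp$ from above we need homeomorphisms. We obtain them from the classical uniqueness of thickenings in high codimension, in the following filtered form. For the piecewise linear (PL) topology used here we refer to \cite{RS}.

\begin{lem}\label{lem:thick}
Let $X_0\subseteq\dots\subseteq X_s$ and $W_0\subseteq\dots\subseteq W_s$ be simply connected compact polyhedra of dimension at most $4$ in $S^{10}$. Let $R_i$ and $R'_i$ be regular neighborhoods of $X_i$ and $W_i$, with $R_i\subseteq\operatorname{int}R_{i+1}$ and $R'_i\subseteq\operatorname{int}R'_{i+1}$. Suppose that some map $f:X_s\to W_s$ restricts to homotopy equivalences $X_i\to W_i$. Then a PL homeomorphism of $S^{10}$ takes $R_i$ onto $R_i'$ for all $i$.
\end{lem}

\begin{proof}
By general position, approximate $f$ by a PL embedding $X_s\to S^{10}$ that restricts to homotopy equivalences $X_i\to\operatorname{int}R'_i$. Any two PL embeddings of a compact $d$-dimensional polyhedron in a sphere of dimension at least $2d+2$ differ by a PL homeomorphism of the sphere \cite{Gug}. So we may assume that this embedding is the inclusion.

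Let $R\subseteq\operatorname{int}R'_i$ be a small regular neighborhood of $X_i$, and let $C$ be the closure of $R'_i\setminus R$. The spaces $C$, $\partial R$ and $\partial R'_i$ are homotopy equivalent to $R'_i\setminus X_i$, $R\setminus X_i$ and $R'_i\setminus W_i$. They are thus simply connected, by general position. By excision, $H_*(C,\partial R)=H_*(R'_i,R)=0$. The $h$-cobordism theorem shows that $C$ is a collar on $\partial R$. Hence $R'_i$ is a regular neighborhood of $X_i$.

We conclude by descending induction on $i$, setting $R'_{s+1}=S^{10}$. Suppose that a PL homeomorphism $h$ fixes $X_i$ pointwise and takes $R_j$ onto $R'_j$ for $i<j\le s$. Then $h(R_i)$ and $R'_i$ are regular neighborhoods of $X_i$ in $\operatorname{int}R'_{i+1}$. By uniqueness of regular neighborhoods, the first is taken onto the second by a PL homeomorphism that fixes $X_i$ and has compact support in $\operatorname{int}R'_{i+1}$. Composing $h$ with it completes the step.
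\end{proof}

\thmsphere*

\begin{proof}
Take $k=2$ and the flags $A,B$ of length $2N$ given by Proposition~\ref{prop:flags}. Let $X_r$ and $Y_r$, for $0\le r<2N$, be the sublevel sets of the simplicial models of $K(A)$ and $K(B)$. Embed $X_{2N-1}$ linearly in a top simplex of $S^{10}=\partial\Delta^{11}$, and subdivide the sphere so that all $X_r$ become subcomplexes. Give the remaining simplices the value $2N$, and let $\p$ be the associated function. Define $\psi$ from the $Y_r$ in the same way. By Lemma~\ref{lem:pl}, all non-empty sublevel sets are simply connected.

Suppose that $F$ has no rational zero. For $\alpha<N$, Lemma~\ref{lem:far} involves only levels below $2N$, so it gives $\dht\ge\dcup\ge N$.

Suppose now that $F$ has a rational zero, and let $P$ be the flag that interlaces $A$ and $B$. For $0\le r<2N$, the sets $\{\p\le r+\frac12\}$ and $\{\psi\le r+\frac12\}$ are nested regular neighborhoods of $X_r$ and $Y_r$. The same construction applied to $K(P)$ gives nested regular neighborhoods $R'_r$. By Lemmas~\ref{lem:close} and~\ref{lem:thick}, there are homeomorphisms $h_0,h_1$ of $S^{10}$ with
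$$h_0\{\p\le r+\tfrac12\}=R'_r\ \ (r\text{ even}),\qquad h_1\{\psi\le r+\tfrac12\}=R'_r\ \ (r\text{ odd}).$$
Put $h=h_1^{-1}h_0$. For $x\in S^{10}$, let $r\ge0$ be the least even integer with $\p(x)\le r+\frac12$, so that $r+\frac12\le\p(x)+2$. Then $\psi(h(x))\le r+\frac32$. This follows from $R'_r\subseteq R'_{r+1}$ if $r+1<2N$, and from $\psi\le2N$ otherwise. Hence $\psi\circ h\le\p+3$. The same argument with odd integers gives $\p\circ h^{-1}\le\psi+3$. Thus $\dnp\le3$.
\end{proof}

\section{Approximating $\dht$ below the threshold}\label{sec:approx}

\subsection{Preliminaries}
We write $\{Z,Z'\}$ for the group of stable homotopy classes of maps between two finite simply connected complexes, and $\mathbb A$ for the ring of finite adeles of $\Q$. We use four known results.

\begin{itemize}
\item[(F1)] (Freudenthal, Serre.) If $Z$ is $(k-1)$-connected, then the pair $(\Omega^\infty\Sigma^\infty Z,Z)$ is $(2k-1)$-connected. The group $\{Z,Z'\}$ is finitely generated, and $\{Z,Z'\}\otimes\Q$ is the space of graded linear maps between the reduced rational homologies.
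\item[(F2)] \cite[Theorem~1.1]{Maps} Let $Z,Z'$ be finite simplicial complexes, with $Z'$ being $(d-1)$-connected, $d\ge 2$, and $\dim Z\le2d-2$. Then one can compute the abelian group $[Z,Z']$ and the class in it of any simplicial map.
\item[(F3)] \cite{AK,Ax} For a sentence in the language of valued fields, one can decide whether it holds in $\Q_p$ for a given $p$, whether it holds for all $p$, and whether it holds for all but finitely many $p$.
\item[(F4)] (Strong approximation, \cite[Ch.~7]{PR}.) If $G^1$ is a semidirect product over $\Q$ of a unipotent group with a product of groups $\mathrm{SL}_{n_j}$, then $G^1(\Q)$ is dense in $G^1(\mathbb A)$.
\end{itemize}

In the last case of (F3) one can also bound the exceptional primes. It suffices to test, for $j=1,2,\dots$, whether for all $p$ either the sentence holds or $j!$ has positive valuation.

\subsection{Integral points in a rational orbit}
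Grunewald and Segal \cite{GS} decide orbit problems for arithmetic groups. We need instead to decide whether an orbit of the group of \emph{rational} points meets a lattice coset.

\begin{lem}\label{lem:orbit}
Let $G=G_u\rtimes(\GL_{n_1}\times\dots\times\GL_{n_s})$, with $G_u$ unipotent, be explicitly given over $\Q$, together with an algebraic representation on $\Q^n$ and vectors $v,a\in\Q^n$. One can decide whether $G(\Q)v$ meets $a+\Z^n$.
\end{lem}

\begin{proof}
Let $\det:G\to\GL_1^s$ be given by the $s$ determinants, and let $G^1$ be its kernel. Let $\sigma$ be the section that places $\mathrm{diag}(x_j,1,\dots,1)$ in the $j$-th factor. The matrix by which $\sigma(x)$ acts has Laurent polynomials as entries. Let $b\ge2$ be a common denominator for their coefficients and for the entries of $v$ and $a$, and let $m=b^2$. For each prime $p$, put
$$J_p=\{x\in\Z_p^\times:x\equiv1\bmod m\Z_p\},\qquad D_p=\{\det g:\ g\in G(\Q_p),\ gv\in a+\Z_p^n\}.$$
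For $x\in J_p^s$, the matrix $\sigma(x)-1$ has entries in $b\Z_p$, so $\sigma(x)$ preserves $a+\Z_p^n$. Hence $J_p^sD_p=D_p$. Moreover, $1\in D_p$ for $p\nmid m$.

\emph{Step 1: the orbit meets $a+\Z^n$ if and only if some $x\in(\Q^\times)^s$ lies in every $D_p$.} Necessity is clear. Given such an $x$, consider the set of $h\in G^1(\mathbb A)$ with $h\sigma(x)v\in a+\prod_p\Z_p^n$. It is open. It is non-empty, because a suitable $h_p$ exists for each $p$, and $h_p=1$ is suitable for almost all $p$. By (F4) it contains a rational point.

\emph{Step 2: reduction to a finite group.} Let
$$\Cl=\mathbb A^\times\Big/\Big(\Q^\times\prod\nolimits_pJ_p\Big)\cong(\Z/m)^\times/\{\pm1\},$$
let $c$ be its order, and let $\bar D_p$ be the image of $D_p$ in $\Cl^s$. Since $J_p^sD_p=D_p$, the condition of Step~1 holds if and only if there are elements $d_p\in\bar D_p$, almost all equal to $1$, whose product is $1$.

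Let $\Gamma\subseteq\Cl^s$ be generated by the elements that lie in $\bar D_p$ for infinitely many $p$. It is the smallest subgroup containing $\bar D_p$ for almost all $p$. Let $\Pi$ be a finite set of primes, including the divisors of $m$, such that $\bar D_p\subseteq\Gamma$ for $p\notin\Pi$. Each element of the finite group $\Gamma$ is a product of generators, and these can be assigned to distinct primes outside $\Pi$. So our condition is equivalent to
\begin{equation}\label{eq:finite}
1\in\Gamma\cdot\prod_{p\in\Pi}\bar D_p .
\end{equation}

\emph{Step 3: computing the terms of \eqref{eq:finite}.} The explicit map $\Q_p^\times\to\Cl$ factors through the finite group $\Q_p^\times/(\Q_p^\times)^c$, for which one can list integer representatives. That $D_p$ meets a given coset of the $c$-th powers is a first-order sentence. So each $\bar D_p$ is computable by (F3).

To compute $\Gamma$ and $\Pi$ by (F3), it suffices to express the condition $\bar D_p\subseteq\Gamma'$, for each subgroup $\Gamma'\subseteq\Cl^s$, by one sentence valid for all $p\nmid m$. For such $p$, the image of $x\in\Q_p^\times$ in $\Cl$ is the residue class of $p^{-\operatorname{ord}_px}$. So the condition says, for each $\mu\in(\Z/c)^s$: if some element of $D_p$ has valuations congruent to $\mu$ modulo $c$, then $(p^{\mu_1},\dots,p^{\mu_s})\in\Gamma'$.

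The hypothesis of this implication is first-order, uniformly in $p$. The conclusion says that $p$ lies in a certain subgroup of $(\Z/m)^\times$. Equivalently, $p$ splits completely in the corresponding subfield of the $m$-th cyclotomic field. This holds exactly when the minimal polynomial of a generator of that subfield has a root in $\Q_p$, which is again first-order.
\end{proof}

\subsection{Stable ladders}
Let $Z_i$, for $i_0\le i\le l$, be finite simply connected simplicial complexes, with simplicial inclusions $\iota_i:Z_i\to Z_{i+2}$. A \emph{stable ladder} is a sequence of classes $f_i\in\{Z_i,Z_{i+1}\}$, for $i_0\le i<l$, such that
\begin{equation}\label{eq:ladder}
f_{i+1}f_i=\iota_i\qquad(i_0\le i\le l-2).
\end{equation}

\begin{lem}\label{lem:ladder}
One can decide whether a stable ladder exists.
\end{lem}

\begin{proof}
After sufficiently many suspensions, (F2) computes the groups $\{Z_i,Z_j\}$. Searching through simplicial maps on finer and finer subdivisions, we find maps that generate them. Using simplicial approximations and (F2) again, we express the $\iota_i$ and the composites of generators in terms of generators. We also compute their effect on the reduced rational homologies $V_i=\tilde H_*(Z_i;\Q)$.

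Let $\mathcal V$ be the space of sequences of graded linear maps $V_i\to V_{i+1}$. Call a point of $\mathcal V$ a \emph{rational ladder} if it satisfies \eqref{eq:ladder} in homology. Let $\nu\ge1$ annihilate the torsion of every group $\{Z_i,Z_{i+2}\}$. An element of such a group is zero if and only if it is both torsion and divisible by $\nu$. Whether $f_{i+1}f_i-\iota_i$ is divisible by $\nu$ depends only on the classes of $f_i$ and $f_{i+1}$ modulo $\nu$. By (F1), a stable ladder therefore exists if and only if one of finitely many computable cosets of a full lattice in $\mathcal V$ contains a rational ladder.

Let $G$ be the product of the automorphism groups of the two graded persistence modules
$$V_{i_0}\to V_{i_0+2}\to\cdots\qquad\text{and}\qquad V_{i_0+1}\to V_{i_0+3}\to\cdots.$$
Decomposing both into interval modules puts $G$ in the form required by Lemma~\ref{lem:orbit}, the $n_j$ being the multiplicities of the intervals. An element $(g_i)$ of $G$ acts linearly on $\mathcal V$ by $f_i\mapsto g_{i+1}f_ig_i^{-1}$.

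A rational ladder is itself a graded persistence module $V_{i_0}\to V_{i_0+1}\to\cdots$. By \eqref{eq:ladder}, an isomorphism between two rational ladders commutes with the $\iota_i$, so it is an element of $G(\Q)$. There are finitely many graded barcodes with the given dimensions. Those that come from rational ladders are the ones whose even and odd restrictions are the given barcodes, and for each of them linear algebra produces a rational ladder. So the rational ladders form finitely many $G(\Q)$-orbits, with computable representatives. We apply Lemma~\ref{lem:orbit} to each orbit and each coset.
\end{proof}

\subsection{The approximation algorithm}
Let $(X,\p)$ and $(Y,\psi)$ belong to $\mathbf P(k,2k-1)$. By Lemma~\ref{lem:pl} we replace the functions by $\p^\sharp$ and $\psi^\sharp$, to which $X^a$ and $Y^a$ now refer. For rational $\eps>0$, set
$$Z_i=X^{i\eps}\ \ (i\text{ even}),\qquad Z_i=Y^{i\eps}\ \ (i\text{ odd}).$$
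Let $i_0$ be the least index with $Z_{i_0}\neq\emptyset$. Choose $l\ge i_0+3$ such that $(l-3)\eps$ bounds both functions from above. We say that \emph{the $\eps$-test succeeds} if $Z_{i_0+1}\ne\emptyset$ and $Z_{i_0},\dots,Z_l$ admit a stable ladder. This is decidable by Lemma~\ref{lem:ladder}.

\begin{lem}\label{lem:test}
If $\dht<\eps$, then the $\eps$-test succeeds. If the $\eps$-test succeeds, then $\dht\le3\eps$.
\end{lem}

\begin{proof}
For the first claim, restrict a pair of $\eps$-homotopy equivalences to the sets $Z_i$.

For the second, take a stable ladder. Since $\dim Z_i\le2k-1$, by (F1) it is represented by cellular maps $f_i:Z_i\to Z_{i+1}$. Let $W$ be their mapping telescope, and let $W_i$ be the part ending with $Z_i$. The inclusion $j_i:Z_i\to W_i$ is a homotopy equivalence. Put $W_i=\emptyset$ for $i<i_0$ and $W_i=W$ for $i>l$. As $\iota_{l-3}$ and $\iota_{l-2}$ are identities, $f_{l-2}$ and then $f_{l-1}$ are stable equivalences. So $W_{l-1}\subseteq W$ is a homology isomorphism of simply connected complexes, hence a homotopy equivalence.

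We construct maps $\theta_i:Z_i\to W_i$, for $i_0\le i\le l$, such that $\theta_i$ is stably homotopic to $j_i$ and $\theta_{i+2}$ extends $\theta_i$. Start with $\theta_i=j_i$ for $i=i_0,i_0+1$. Given $\theta_i$, in $W_{i+2}$ we have $j_i\simeq j_{i+2}f_{i+1}f_i$. By \eqref{eq:ladder}, $\theta_i$ is then stably homotopic in $W_{i+2}$ to $j_{i+2}\iota_i$. By homotopy extension, $\theta_i$ extends to a map $Z_{i+2}\to\Omega^\infty\Sigma^\infty W_{i+2}$ homotopic to $j_{i+2}$. By (F1) and $\dim Z_{i+2}\le2k-1$, this map can be deformed into $W_{i+2}$ relative to $Z_i$. This gives $\theta_{i+2}$.

Each $\theta_i$ is a homology isomorphism, hence a homotopy equivalence. We have thus obtained a map $X\to W$ restricting to homotopy equivalences $Z_i\to W_i$ for all even $i$, and a map $Y\to W$ doing the same for all odd $i$.

For $x\in X$, let $\tilde\p(x)=(i-1)\eps$, where $i$ is the least even index with $x\in Z_i$. Define $w_0$ on $W$ by the same rule, using the $W_i$. Define $\tilde\psi$ on $Y$ and $w_1$ on $W$ in the same way with odd indices. By Lemma~\ref{lem:whitehead}, $(X,\tilde\p)$ is $0$-homotopy equivalent to $(W,w_0)$, and $(Y,\tilde\psi)$ to $(W,w_1)$. Therefore
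$$\dht\le\|\p^\sharp-\tilde\p\|_\infty+\|w_0-w_1\|_\infty+\|\tilde\psi-\psi^\sharp\|_\infty\le3\eps .\qedhere$$
\end{proof}

\thmapprox*

\begin{proof}
Let $\Lambda$ be the finite set of values of $\p^\sharp$ and $\psi^\sharp$. Let $L$ be its diameter, and let $\kappa>0$ be a rational lower bound for the distance between distinct elements of $\Lambda$. For $\alpha<\kappa$, every $\alpha$-map between these filtered complexes, or from one of them to itself, is a $0$-map. So $\dht<\kappa/2$ implies $\dht=0$.

Run the $\eps_j$-test for $\eps_j=(\lambda/3)^j\kappa/7$ and $j=0,1,\dots$, until it succeeds or it fails with $\eps_j>L$. We use Lemma~\ref{lem:test} in each of the three possible outcomes. If the test succeeds for $j=0$, then $\dht\le3\kappa/7$, so $\dht=0$, and we return $0$. If it fails with $\eps_j>L$, then $\dht>L$, so $\dht=\infty$, and we return $\infty$. If it first succeeds for some $j\ge1$, then $\eps_{j-1}\le\dht\le3\eps_j=\lambda\eps_{j-1}$, and we return $\eps_{j-1}$.
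\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:ladder} also works with finitely generated abelian groups and their homomorphisms in place of complexes and stable maps. A ladder of groups is a weak $\eps$-interleaving in the sense of \cite{CCGGO}, and composing it with structure maps gives a $3\eps$-interleaving. So the interleaving distance between persistent homology modules with \emph{integer} coefficients can be approximated within any factor greater than $3$, for arbitrary finite filtered simplicial complexes.
\end{rem}

\section{Discussion}

For functions with $(k-1)$-connected sublevel sets, and granting (H), we have determined exactly in which dimensions $\dht$ can be estimated by an algorithm. Below dimension $2k$, the lower bound in \eqref{eq:chain} can be replaced by a computable one that is correct up to a constant. From dimension $2k$ on, computable stable invariants can still certify that two particular functions are far apart, but none does so for all functions that are far apart. The obstruction is already present in the rational cup product, where arbitrarily coarse comparison is as hard as finding rational points.

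Several questions remain. We do not know whether $\dht$ is exactly computable on $\mathbf P(k,2k-1)$, nor whether the interleaving distance of integral persistent homology is. We have no useful bound on the running time in Theorem~\ref{thm:approx}, and we have not tried to lower the dimension of the sphere in Theorem~\ref{thm:sphere}. Finally, our complexes have very large Betti numbers. It would be interesting to know what happens when these are small, or when the filtrations are Vietoris--Rips filtrations of finite metric spaces.

\end{document}
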